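\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{scplain}{}{}{\itshape}{}{\scshape}{.}{0.7em}{}
\newtheoremstyle{scroman}{}{}{}{}{\scshape}{.}{0.7em}{}
\theoremstyle{scplain}
\newtheorem{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{scroman}
\newtheorem*{exa}{Example}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\half}{\tfrac12}

\begin{document}

\begin{center}
{\bf\Large A short proof of the correspondence between\\[1mm]
Guichard nets and hyperbolic 2-metrics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{3mm}
\noindent{\bf Abstract}\quad
Burstall, Hertrich-Jeromin and Suyama showed that a conformally flat
3-metric with the Guichard condition gives rise to an evolution of
orthogonal 2-metrics of curvature $-1$. They also determined the analytic
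2-metrics from which a one-parameter family of such 3-metrics issues. We
give a short, self-contained proof of both results. The Cotton tensor
supplies one evolution equation and three constraints, and its Bianchi
identity propagates the constraints. The classification of the initial
data then comes down to subtracting two linear equations. For the
converse statement, two members of the family suffice.

\section*{Introduction}

We give a simpler proof of the two main theorems of Burstall,
Hertrich-Jeromin and Suyama \cite{bhs}, which describe generic
conformally flat hypersurfaces by means of hyperbolic metrics in
orthogonal coordinates.

By a theorem of Cartan \cite{ca}, a conformally flat hypersurface of
dimension $n\ge4$ in a space form has a principal curvature of
multiplicity at least $n-1$. For $n=3$ there are also \emph{generic}
examples, with three distinct principal curvatures. Hertrich-Jeromin
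\cite{he} showed that their local theory is that of \emph{Guichard nets},
which may be represented by conformally flat metrics
\[
g=\cos^2\varphi\,dx^2+\sin^2\varphi\,dy^2+dz^2,
\qquad \varphi=\varphi(x,y,z),\quad \sin2\varphi\ne0. \tag{1}
\]
Only these metrics will concern us.

Throughout, $V\subset\R^2$ is a simply connected domain and $I\ni0$ is an
interval. Functions are $C^\infty$ unless they are said to be analytic. A
``function of $x$'' on $V$ is one whose $y$-derivative vanishes, and
likewise for $y$. We write $L\varphi=\varphi_{xx}-\varphi_{yy}$. A pair
$(\varphi,u)$ of functions on $V$ is \emph{regular} if
$u\,u_xu_y\sin2\varphi$ has no zeros. It then determines the Riemannian
metric
\[
\hat g=\hat A^2dx^2+\hat B^2dy^2,\qquad
\hat A=-\frac{u_x}{u\sin\varphi},\qquad
\hat B=\frac{u_y}{u\cos\varphi}. \tag{2}
\]
For a metric (1), we denote by $\hat g(z)$ the 2-metric determined by the
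pair $(\varphi,\varphi_z)$ at height $z$. The first result is the
following (see Theorem~\ref{t1} in \S2).

\begin{mainthm}[\cite{bhs}]
Let the metric {\rm(1)} on $V\times I$ be conformally flat.

{\rm(1)} Some function $\psi$ on $V\times I$ satisfies
$\psi_{xz}=-\varphi_{xz}\cot\varphi$ and
$\psi_{yz}=\varphi_{yz}\tan\varphi$.

{\rm(2)} Wherever $\varphi_z\varphi_{xz}\varphi_{yz}\ne0$, each
$\hat g(z)$ has Gauss curvature $-1$.
\end{mainthm}

The metric (2) does not change when $u$ is multiplied by a constant
$c\ne0$. Once $\hat A$, $\hat B$ and the value of $\varphi$ at one point
are fixed, as they are in \cite{bhs}, this is the only freedom in the pair
(Proposition~\ref{hyp}). The constant $c$ is the parameter in the second
result (see Theorem~\ref{t2} in \S3 and Theorem~\ref{t3} in \S4). Our $u$
is the function $\varphi^1_z$ of \cite{bhs}.

\begin{mainthm}[\cite{bhs}]
Consider the following two classes of regular pairs $(\varphi,u)$ on $V$.

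{\rm(A)} For non-constant analytic functions of one variable, either
\[
\cos^2\varphi=\frac1{1+e^{D(y)}},\ \ u^2=\zeta(x)\sin^2\varphi,
\qquad\text{or}\qquad
\cos^2\varphi=\frac1{1+e^{C(x)}},\ \ u^2=-\eta(y)\cos^2\varphi.
\]

{\rm(B)} The function $\varphi$ is analytic,
$u^2=\zeta(x)\sin^2\varphi-\eta(y)\cos^2\varphi$ with analytic $\zeta$ and
$\eta$, and the following two conditions hold.
\begin{itemize}
\item[{\rm(B1)}]
$(\zeta+\eta)\varphi_{xy}+\half(\eta'\varphi_x+\zeta'\varphi_y)
=-\hat A\hat Bu^2$, where
\[
\hat A=-\frac{\zeta'\sin\varphi+2(\zeta+\eta)\varphi_x\cos\varphi}{2u^2},
\qquad
\hat B=\frac{-\eta'\cos\varphi+2(\zeta+\eta)\varphi_y\sin\varphi}{2u^2}.
\]
\item[{\rm(B2)}] Some functions $S,T$ on $V$ satisfy
$S_x=\varphi_xL\varphi$, $T_y=\varphi_yL\varphi$ and
$S\cot\varphi-T\tan\varphi=L\varphi$.
\end{itemize}
A pair of either class determines an analytic metric $\hat g$ of curvature
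$-1$. For each $c\ne0$ there is a conformally flat metric $g^c$ of the
form {\rm(1)}, defined near $V\times\{0\}$, with $\varphi^c=\varphi$ and
$\varphi^c_z=cu$ on $z=0$. Its 2-metrics $\hat g^c(z)$ have curvature $-1$
and issue from $\hat g^c(0)=\hat g$.

Conversely, let $\hat g$ be an analytic orthogonal metric of curvature
$-1$ on $V$. Suppose that $g^c$, $c\ne0$, is a family of conformally flat
metrics {\rm(1)} with $\hat g^c(0)=\hat g$, parametrised as above, so that
$\varphi^c_z=c\varphi^1_z$ on $z=0$. Then $\hat g$ is determined by a pair
of class {\rm(A)} or {\rm(B)}.
\end{mainthm}

We shall see in addition that (A) is contained in (B), and that the
converse needs only two members of the family with different values of
$c^2$.

The proof in \cite{bhs} is the only one we know of; the sequels
\cite{su,ms} recall it and build on it. It trades the third order
equations of conformal flatness for a second order system in $\varphi$ and
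$\psi$. The function $\psi$ has to be normalised, and a linear system for
four constraints is derived by direct calculation. The initial data are
found from a further compatibility condition, in two separate cases.

Here $\psi$ plays no part in Main Theorem~2. We compute five coefficients
of the Cotton tensor (\S1) and solve a single scalar equation. The
remaining equations then follow from the Bianchi identity, without further
calculation (\S4). For fixed $\varphi$, the constraints that involve
$\varphi_{zz}$ are affine in $c^2$, so a subtraction classifies the initial
data (\S3). No compatibility condition or case distinction is needed.
Besides elementary Riemannian geometry, we use only Cotton's criterion and
the Cauchy--Kovalevskaya theorem.

Several ideas are borrowed. The plan of solving an analytic Cauchy problem
and propagating constraints is that of \cite{bhs}. So are the half-plane
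formula of \S2 (their Corollary~2.2) and the functions $S,T,\zeta,\eta$
(their Proposition~3.4); we merely introduce $S$ and $T$ at the outset, for
each metric separately. Propagating constraints by a Bianchi identity is
the classical device of general relativity (see \cite{fb}). References to
numbered statements of \cite{bhs} are to the arXiv version.

\section{The condition for conformal flatness}

In this section we compute the Cotton tensor of (1). We begin with some
standard facts on an arbitrary Riemannian 3-metric (cf.\ \cite{ghhm,mo}).

Let $\theta_i$ be an orthonormal coframe, with connection forms
$\omega_{ij}=-\omega_{ji}$ and curvature forms $\Omega_{ij}$:
\[
d\theta_i+\sum_j\omega_{ij}\wedge\theta_j=0,\qquad
\Omega_{ij}=d\omega_{ij}+\sum_k\omega_{ik}\wedge\omega_{kj}.
\]
In dimension 3 there are unique 1-forms $\sigma_i$ such that
\begin{equation}\label{schouten}
\Omega_{ij}=\sigma_i\wedge\theta_j+\theta_i\wedge\sigma_j .
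\end{equation}
They are the rows of the Schouten tensor. This tensor is symmetric, so
$\sum_j\theta_j\wedge\sigma_j=0$. The \emph{Cotton forms} are
$C_i=d\sigma_i+\sum_j\omega_{ij}\wedge\sigma_j$. Cotton's criterion
(see \cite[Theorem~17]{mo}) says that the metric is locally conformally
flat if and only if $C_1=C_2=C_3=0$.

Differentiating $\sum_j\theta_j\wedge\sigma_j=0$ gives
$\sum_j\theta_j\wedge C_j=0$. Differentiating \eqref{schouten} and using
the Bianchi identity for $\Omega$ gives
$C_i\wedge\theta_j=\theta_i\wedge C_j$. Hence
\begin{equation}\label{york}
\text{the matrix $(Y_{ij})$ given by }
C_i\wedge\theta_j=Y_{ij}\,\theta_1\wedge\theta_2\wedge\theta_3
\text{ is symmetric and trace-free.}
\end{equation}
Finally, \eqref{schouten} gives the Bianchi identity for the Cotton forms:
\begin{equation}\label{bianchi}
dC_i+\sum_j\omega_{ij}\wedge C_j=\sum_j\Omega_{ij}\wedge\sigma_j
=\sigma_i\wedge\sum_j\theta_j\wedge\sigma_j=0 .
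\end{equation}

Now let $g$ be given by (1), and take $\theta_1=\cos\varphi\,dx$,
$\theta_2=\sin\varphi\,dy$, $\theta_3=dz$. Put $u=\varphi_z$ and define
$p,q$ by
\begin{equation}\label{pq}
p\cot\varphi-q\tan\varphi=L\varphi,\qquad
p\cot\varphi+q\tan\varphi=\varphi_{zz}.
\end{equation}
We shall need the four expressions
\begin{align*}
E&=(u_x\cot\varphi)_y+(u_y\tan\varphi)_x,\\
M&=(p-\half u^2)_x-\varphi_xL\varphi,\qquad\quad
N=(q+\half u^2)_y-\varphi_yL\varphi,\\
F&=\Big(\frac q{\cos\varphi}\Big)_z+\Big(\frac{u_x}{\sin\varphi}\Big)_x
+\frac{\varphi_yu_y}{\cos\varphi}+uu_z\cos\varphi+u(p-q)\sin\varphi,
\end{align*}
and the 1-form
\[
\tau_3=-u_x\cot\varphi\,dx+u_y\tan\varphi\,dy+(p-q)\,dz .
\]

\begin{prop}\label{cotton}
The Cotton forms of {\rm(1)} are
\begin{align*}
C_1&=-E\cos\varphi\,dy\wedge dz+F\,dz\wedge dx
-\frac N{\cos\varphi}\,dx\wedge dy,\\
C_2&=F\tan\varphi\,dy\wedge dz-E\sin\varphi\,dz\wedge dx
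-\frac M{\sin\varphi}\,dx\wedge dy,\\
C_3&=-\frac N{\cos^2\varphi}\,dy\wedge dz-\frac M{\sin^2\varphi}\,dz\wedge dx
+E\,dx\wedge dy\;=\;d\tau_3 .
\end{align*}
In particular, $g$ is conformally flat if and only if $E=M=N=F=0$.
\end{prop}

The four equations are equivalent to those of
\cite[Proposition~1.1]{bhs}; see also \cite{hs}.

\begin{proof}
The connection forms are
\[
\omega_{12}=-\varphi_y\,dx-\varphi_x\,dy,\qquad
\omega_{13}=-u\sin\varphi\,dx,\qquad
\omega_{23}=u\cos\varphi\,dy,
\]
and therefore
\begin{align*}
\Omega_{12}&=u^2\theta_1\wedge\theta_2-L\varphi\,dx\wedge dy
+(u_y\,dx+u_x\,dy)\wedge dz,\\
\Omega_{13}&=u^2\theta_1\wedge\theta_3-\sin\varphi\,du\wedge dx,\\
\Omega_{23}&=u^2\theta_2\wedge\theta_3+\cos\varphi\,du\wedge dy .
\end{align*}
Equation \eqref{schouten} is solved by $\sigma_i=\half u^2\theta_i+\tau_i$,
with $\tau_3$ as above and
\[
\tau_1=\frac q{\cos\varphi}\,dx-\frac{u_x}{\sin\varphi}\,dz,\qquad
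\tau_2=-\frac p{\sin\varphi}\,dy+\frac{u_y}{\cos\varphi}\,dz .
\]
Indeed, on substitution the terms in $u^2$, $u_x$ and $u_y$ agree at once.
What is left is the first equation of \eqref{pq} for $\Omega_{12}$, and the
second for $\Omega_{13}$ and $\Omega_{23}$. Thus
\[
C_i=u\,du\wedge\theta_i+d\tau_i+\sum_j\omega_{ij}\wedge\tau_j .
\]
Since $\omega_{31}\wedge\tau_1+\omega_{32}\wedge\tau_2=-u\,du\wedge dz$, we
have $C_3=d\tau_3$, whose $dx\wedge dy$ coefficient is $E$. The
$dz\wedge dx$ coefficient of $C_1$ is the expression defining $F$. Three
more coefficients are
\begin{align*}
C_1,\ dy\wedge dz:&\quad
-\Big(\frac{u_x}{\sin\varphi}\Big)_y-\frac{\varphi_xu_y}{\cos\varphi}
=-E\cos\varphi,\\
C_1,\ dx\wedge dy:&\quad
-uu_y\cos\varphi-\Big(\frac q{\cos\varphi}\Big)_y
+\frac{p\varphi_y}{\sin\varphi}-uu_y\sin\varphi\tan\varphi
=-\frac N{\cos\varphi},\\
C_2,\ dx\wedge dy:&\quad
uu_x\sin\varphi-\Big(\frac p{\sin\varphi}\Big)_x
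-\frac{q\varphi_x}{\cos\varphi}+uu_x\cos\varphi\cot\varphi
=-\frac M{\sin\varphi},
\end{align*}
where the last two lines use the first equation of \eqref{pq}. We now know
$Y_{33}$, $Y_{12}$, $Y_{11}$, $Y_{13}$ and $Y_{23}$, and \eqref{york} gives
the other four entries.
\end{proof}

\section{Hyperbolic metrics on the coordinate surfaces}

Here we interpret the equation $E=0$. It involves only $\varphi$, $u$ and
their derivatives in $x$ and $y$, so it makes sense for a pair
$(\varphi,u)$ on $V$. It is linear in $u$.

\begin{prop}\label{hyp}
Let $(\varphi,u)$ be a regular pair on $V$ with $E=0$, and define $\hat g$
by {\rm(2)}.

{\rm(1)} The metric $\hat g$ has curvature $-1$.

{\rm(2)} If $\hat g$ is analytic, then so are $\varphi$ and $u$.

{\rm(3)} Let $(\tilde\varphi,\tilde u)$ be a second such pair, with the
same $\hat A$ and $\hat B$, and let $\tilde\varphi=\varphi$ at one point.
Then $\tilde\varphi=\varphi$ and $\tilde u=cu$ for a constant $c\ne0$.
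\end{prop}

\begin{proof}
As $E=0$, there is a function $v$ with $v_x=-u_x\cot\varphi$ and
$v_y=u_y\tan\varphi$. The map $w=v+iu$ satisfies
\begin{equation}\label{dw}
dw=u\,e^{-i\varphi}\,(\hat A\,dx+i\hat B\,dy).
\end{equation}
Hence $\hat g=|dw|^2/(\operatorname{Im}w)^2$, that is, $w$ is a local
isometry into a Poincar\'e half-plane. This proves (1).

A local isometry commutes with the exponential maps. So if $\hat g$ is
analytic, then $w$ is analytic, and hence so are $u=\operatorname{Im}w$ and
$e^{-i\varphi}=w_x/(u\hat A)$. This proves (2).

For (3), choose real $b,c$ such that $\tilde w=cw+b$ at the given point. By
\eqref{dw}, the local isometries $\tilde w$ and $cw+b$ have the same
differential there, so they coincide on $V$. Thus $\tilde u=cu$, and
\eqref{dw} gives $\tilde\varphi=\varphi$.
\end{proof}

\begin{thm}\label{t1}
Main Theorem~1 holds.
\end{thm}

\begin{proof}
By Proposition~\ref{cotton}, $\tau_3$ is closed, say $\tau_3=dv$. Then
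$\psi=\int_0^zv\,dz$ satisfies (1). Since $E=0$ at every height,
(2) follows from Proposition~\ref{hyp}(1), applied locally.
\end{proof}

\section{Constraints on the initial data}

We next express the equations $E=M=N=0$ on $z=0$ in terms of $\varphi$ and
$\varphi_z$. Call a pair $(\varphi,u)$ on $V$ with $\sin2\varphi\ne0$
\emph{admissible} if $E=0$ and there are functions $S,T$ on $V$ such that
\begin{gather}
S_x=\varphi_xL\varphi,\qquad T_y=\varphi_yL\varphi,\label{ST1}\\
S\cot\varphi-T\tan\varphi=L\varphi-\frac{u^2}{\sin2\varphi}.\label{ST2}
\end{gather}

\begin{prop}\label{adm}
{\rm(1)} If the metric {\rm(1)} is conformally flat, then the pair
$(\varphi,\varphi_z)|_{z=0}$ is admissible.

{\rm(2)} If an admissible pair is analytic, then so are $S$ and $T$.
\end{prop}

\begin{proof}
(1) Take $S=p-\half u^2$ and $T=q+\half u^2$ on $z=0$. Then \eqref{ST1}
says that $M=N=0$, and \eqref{ST2} is the first equation of \eqref{pq}.

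(2) Work near a point $(x_0,y_0)$. By \eqref{ST1}, $T(x_0,\cdot)$ is
analytic, and so $S(x_0,\cdot)$ is analytic by \eqref{ST2}. Integrating
$S_x$ from $x_0$ shows that $S$ is analytic. Then $T$ is analytic by
\eqref{ST2}.
\end{proof}

Replacing $u$ by $cu$ affects \eqref{ST1} and \eqref{ST2} only through a
factor $c^2$ in the last term. This accounts for class (B).

\begin{thm}\label{t2}
For a regular analytic pair $(\varphi,u)$ the following are equivalent.
\begin{itemize}
\item[{\rm(i)}] $(\varphi,u)$ is of class {\rm(B)}.
\item[{\rm(ii)}] $(\varphi,cu)$ is admissible for every $c\in\R$.
\item[{\rm(iii)}] $(\varphi,c_1u)$ and $(\varphi,c_2u)$ are admissible for
some $c_1,c_2$ with $c_1^2\ne c_2^2$.
\end{itemize}
Moreover, every pair of class {\rm(A)} is of class {\rm(B)}.
\end{thm}

\begin{proof}
Suppose first that $u^2=\zeta(x)\sin^2\varphi-\eta(y)\cos^2\varphi$, or
equivalently
\begin{equation}\label{u2}
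\frac{u^2}{\sin2\varphi}=\half(\zeta\tan\varphi-\eta\cot\varphi).
\end{equation}
Differentiating $u^2$ gives
\begin{align*}
uu_x\cot\varphi&=\phantom{-}\half\zeta'\sin\varphi\cos\varphi
+(\zeta+\eta)\varphi_x\cos^2\varphi,\\
uu_y\tan\varphi&=-\half\eta'\sin\varphi\cos\varphi
+(\zeta+\eta)\varphi_y\sin^2\varphi .
\end{align*}
Hence the functions $\hat A,\hat B$ in (B1) are those of (2), and
\begin{align*}
uE&=(uu_x\cot\varphi)_y+(uu_y\tan\varphi)_x
-\frac{u_xu_y}{\sin\varphi\cos\varphi}\\
&=(\zeta+\eta)\varphi_{xy}+\half(\eta'\varphi_x+\zeta'\varphi_y)
+\hat A\hat Bu^2 .
\end{align*}
So, given \eqref{u2}, condition (B1) says exactly that $E=0$.

(i)$\Rightarrow$(ii). With $S,T$ from (B2), the functions
$S+\half c^2\eta$ and $T+\half c^2\zeta$ satisfy \eqref{ST1} and, by
\eqref{u2}, also \eqref{ST2} for the pair $(\varphi,cu)$.

(ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(i). One of the $c_k$ is non-zero, so $E=0$ for
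$(\varphi,u)$. Let $S_k,T_k$ belong to $(\varphi,c_ku)$, and put
\[
\eta=\frac{2(S_2-S_1)}{c_2^2-c_1^2},\qquad
\zeta=\frac{2(T_2-T_1)}{c_2^2-c_1^2}.
\]
These functions are analytic by Proposition~\ref{adm}(2), and
$\eta_x=\zeta_y=0$ by \eqref{ST1}. Subtracting the two equations
\eqref{ST2} gives \eqref{u2}, and (B1) follows. Then
$S=S_1-\half c_1^2\eta$ and $T=T_1-\half c_1^2\zeta$ satisfy (B2).

Finally, let $(\varphi,u)$ be of class (A). For the first type,
$\varphi=\varphi(y)$ and $u=f(x)\sin\varphi$, so \eqref{u2} holds with
$\eta=0$, and $E=(f'\cos\varphi)_y+(f\varphi_y\sin\varphi)_x=0$. Condition
(B2) holds with $T=-\half\varphi_y^2$ and
$S=(L\varphi+T\tan\varphi)\tan\varphi$, which is a function of $y$. For the
second type, $\varphi=\varphi(x)$ and $u=f(y)\cos\varphi$. In the same way
$\zeta=0$ and $E=0$, and we take $S=\half\varphi_x^2$ and
$T=(S\cot\varphi-L\varphi)\cot\varphi$.
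\end{proof}

In \cite{bhs} the two cases are separated according to whether
$(\log|\tan\varphi|)_{xy}$ vanishes. Theorem~5 there asserts that, when it
does, $\varphi$ depends on one variable only. The following example shows
that this assertion is too strong. Main Theorem~2 is unaffected, because
its definition of (B) contains no such non-vanishing condition.

\begin{exa}
On $x,y>0$, let
\[
\varphi=\arctan\frac{\sinh y}{\cosh x}=\arctan e^{x+y}-\arctan e^{x-y},
\qquad u=\cosh x\sinh y .
\]
This pair is regular, and
$u^2=\cosh^4x\,\sin^2\varphi+\sinh^4y\,\cos^2\varphi$. We have $E=0$,
because $u_x\cot\varphi=\sinh x\cosh x$ and
$u_y\tan\varphi=\sinh y\cosh y$. Since $L\varphi=0$, (B2) holds with
$S=T=0$. So the pair is of class (B) and $(\log\tan\varphi)_{xy}=0$,
although $\varphi$ depends on both variables.
\end{exa}

\section{The evolution equation and the construction of the metrics}

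It remains to extend admissible data off $z=0$. By \eqref{pq},
$q/\cos\varphi=(\varphi_{zz}-L\varphi)/(2\sin\varphi)$. Hence $F=0$ is an
equation of the form
\begin{equation}\label{evol}
\varphi_{zzz}=\Phi,
\end{equation}
where $\Phi$ is an analytic function, for $\sin2\varphi\ne0$, of $\varphi$
and its derivatives of order at most three other than $\varphi_{zzz}$. By
the Cauchy--Kovalevskaya theorem, any analytic values of $\varphi$,
$\varphi_z$, $\varphi_{zz}$ on $V\times\{0\}$ with $\sin2\varphi\ne0$
determine a unique germ of an analytic solution along $V\times\{0\}$.

\begin{thm}\label{t3}
Every analytic admissible pair $(\varphi,u)$ on $V$ is the pair
$(\varphi,\varphi_z)|_{z=0}$ of an analytic conformally flat metric
{\rm(1)} defined near $V\times\{0\}$.
\end{thm}

\begin{proof}
Take $S,T$ as in \eqref{ST1} and \eqref{ST2}; they are analytic by
Proposition~\ref{adm}(2). Solve \eqref{evol} with the given $\varphi$ and
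with
\[
\varphi_z=u,\qquad
\varphi_{zz}=(S+\half u^2)\cot\varphi+(T-\half u^2)\tan\varphi
\qquad\text{on }z=0 .
\]
By \eqref{ST2} and this choice, $p=S+\half u^2$ and $q=T-\half u^2$ solve
\eqref{pq} on $z=0$. So $M=N=0$ there by \eqref{ST1}, and $E=0$ there by
hypothesis. Also $F=0$ everywhere.

Write $C_i=a_i\,dy\wedge dz+b_i\,dz\wedge dx+e_i\,dx\wedge dy$. The Bianchi
identity \eqref{bianchi} reads
\begin{equation}\label{div}
\big((a_i)_x+(b_i)_y+(e_i)_z\big)\,dx\wedge dy\wedge dz
=-\sum_j\omega_{ij}\wedge C_j .
\end{equation}
Suppose that $E,M,N$ are divisible by $z^n$ for some $n\ge1$, as they are
for $n=1$. Since $F=0$, Proposition~\ref{cotton} shows that all
$a_i,b_i,e_i$ are divisible by $z^n$. By \eqref{div}, so is $(e_i)_z$. As
$e_i$ vanishes on $z=0$, it is divisible by $z^{n+1}$. But
\[
(e_1,e_2,e_3)=(-N/\cos\varphi,\ -M/\sin\varphi,\ E),
\]
so $E,M,N$ are divisible by $z^{n+1}$.

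By induction, the analytic functions $E,M,N$ vanish to infinite order along
$z=0$. They therefore vanish near $z=0$, and the metric is conformally flat
by Proposition~\ref{cotton}.
\end{proof}

\begin{proof}[Proof of Main Theorem 2]
Let $(\varphi,u)$ be of class (A) or (B). By Theorem~\ref{t2}, every pair
$(\varphi,cu)$ is admissible. In particular $E=0$, so the analytic metric
$\hat g$ has curvature $-1$ by Proposition~\ref{hyp}(1). Theorem~\ref{t3}
provides $g^c$. For $c\ne0$, regularity persists near $z=0$, and there the
metrics $\hat g^c(z)$ have curvature $-1$ by Theorem~\ref{t1}. Since (2) is
unchanged when $u$ is replaced by $cu$, we have $\hat g^c(0)=\hat g$.

Conversely, take two members $g^{c_1},g^{c_2}$ of the family with
$c_1^2\ne c_2^2$. On $z=0$, put $\varphi=\varphi^{c_1}$ and
$u=\varphi^{c_1}_z/c_1$, so that $\varphi^{c_2}_z=c_2u$. Both members
determine $\hat g$, so comparing $\hat A^2$ gives
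$\sin^2\varphi^{c_2}=\sin^2\varphi$ on $z=0$. Replacing $\varphi^{c_2}$ by
a suitable $\pm\varphi^{c_2}+n\pi$ changes neither $g^{c_2}$ nor $c_2^2$,
so we may assume that $\varphi^{c_2}=\varphi$ on $z=0$.

By Proposition~\ref{adm}(1), the pairs $(\varphi,c_1u)$ and
$(\varphi,c_2u)$ are admissible. The pair $(\varphi,u)$ therefore satisfies
$E=0$. It determines $\hat g$, so it is analytic by
Proposition~\ref{hyp}(2). By Theorem~\ref{t2}, it is of class (B).
\end{proof}

\begin{rem}
The initial data of $g^c$ are polynomial in $c$. Treating $c$ as a further
variable in \eqref{evol} shows that $g^c$ depends analytically on $c$.
Moreover, \eqref{pq} gives
$\varphi_{zz}=L\varphi\cos2\varphi+(p+q)\sin2\varphi$, and for $g^c$ we
have $p+q=S+T+\half c^2(\zeta+\eta)$ on $z=0$, with $S,T$ from (B2). This
is the initial value given to $L\psi^c$ in \cite{bhs}. By uniqueness for
\eqref{evol}, the metrics $g^c$ are the ones constructed there.
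\end{rem}

\end{document}
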